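\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{HypH}{Hypothesis H}
\numberwithin{equation}{section}
\newcommand{\fs}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Ree}{\mathrm{Ree}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\nl}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
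\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\title{Rank $2$ Amalgams and Fusion Systems with Arbitrary Essential Automizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Beek classified the fusion systems with trivial $p$-core that are generated by the normalizers of two $\Aut_\fs(S)$-invariant essential subgroups. He assumed a side condition on automizers which are $p$-solvable, have generalized quaternion Sylow subgroups, or involve $\Ree(3)$. We prove that the side condition always holds, so that the classification is valid for every local $\mathcal{CK}$-system.
\end{abstract}

\maketitle

\section{Introduction}

A saturated fusion system $\fs$ on a $p$-group $S$ is generated by automorphisms of $S$ and of its essential subgroups. If these subgroups are $\Aut_\fs(S)$-invariant, then at least two of them are needed to make $O_p(\fs)$ trivial. Van Beek \cite{vB} classified the systems generated by two such subgroups $E_1,E_2$ (see also the monograph \cite{vBbook}), subject to the following condition.
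\begin{itemize}
\item[(E)] If $\Out_\fs(E_i)$ is $p$-solvable, has generalized quaternion Sylow $p$-subgroups, or is an extension of a $3'$-group by $\Ree(3)$ with $p=3$, then the normalizer of $\Out_S(E_i)$ is strongly $p$-embedded in $\Out_\fs(E_i)$.
\end{itemize}
Condition (E) holds when no larger essential subgroup contains $E_i$, but it can fail for a single essential subgroup \cite[Example 3.27]{vB}. Without it, the centralizer of a chief factor need not be $p$-closed, and the basic steps of the amalgam method break down. The discussion after that example suggests that further techniques are needed.

The purpose of this paper is to remove (E). A \emph{local $\mathcal{CK}$-system} is a saturated fusion system whose automizers are $\mathcal K$-groups, that is, have only known simple sections.

\begin{main}
Let $\fs$ be a local $\mathcal{CK}$-system on a $p$-group $S$, let $E_1,E_2$ be $\Aut_\fs(S)$-invariant essential subgroups, and put $\fs_0=\gen{N_\fs(E_1),N_\fs(E_2)}$. If $O_p(\fs_0)=1$, then \textup{(E)} holds. Consequently $\fs_0$ is saturated, and it is one of the following.
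\begin{enumerate}
\item The $p$-fusion system of a group whose generalized Fitting subgroup is simple of Lie type, of rank $2$ and characteristic $p$. Here $\mathrm G_2(2)'$, $\Sp_4(2)'$ and ${}^2\mathrm F_4(2)'$ are included.
\item The $2$-fusion system of $\mathrm M_{12}$, $\Aut(\mathrm M_{12})$, $\mathrm J_2$, $\Aut(\mathrm J_2)$, $\mathrm G_2(3)$ or $\mathrm{PSp}_6(3)$.
\item The $3$-fusion system of $\mathrm{Co}_2$, $\mathrm{Co}_3$, $\mathrm{McL}$, $\Aut(\mathrm{McL})$, $\mathrm{Suz}$, $\Aut(\mathrm{Suz})$, $\mathrm{Ly}$, $\PSU_5(2)$, $\Aut(\PSU_5(2))$, $\Om_8^+(2)$, $\mathrm O_8^+(2)$, $\Om_{10}^-(2)$, $\Sp_{10}(2)$, $\PSU_6(2)$ or $\PSU_6(2).2$.
\item The $5$-fusion system of $\mathrm{Ly}$, $\mathrm{HN}$, $\Aut(\mathrm{HN})$ or $\mathrm B$.
\item One of the two simple exotic systems of \cite[Main Theorem]{vB}, on a Sylow $3$-subgroup of $\mathrm F_3$ or on a Sylow $7$-subgroup of $\mathrm G_2(7)$.
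\end{enumerate}
\end{main}

The list is van Beek's, and we use his theorem to obtain it. What is new is that no further systems appear. Most of the proof concerns amalgams of finite groups.

\begin{HypH}
$G_1$ and $G_2$ are finite $\mathcal K$-groups of characteristic $p$ with a common Sylow $p$-subgroup $S$ and a common subgroup $B=N_{G_1}(S)=N_{G_2}(S)$. No non-trivial subgroup of $B$ is normal in both groups, and each $\bar{G_i}=G_i/O_p(G_i)$ has a strongly $p$-embedded subgroup.
\end{HypH}

We say that $G_i$ has \emph{Ree type} if $p=3$ and $\bar{G_i}/O_{3'}(\bar{G_i})\cong\Ree(3)$.

\begin{ThmA}
Assume Hypothesis H, with neither group of Ree type. Suppose that $\bar{G_i}$ is $p$-solvable with $|\bar S|>p$, or that $\bar S$ is generalized quaternion. Then $p=2$, $\bar S$ is cyclic of order $4$ or quaternion of order $8$, and $N_{\bar{G_i}}(\bar S)$ is strongly $2$-embedded in $\bar{G_i}$.
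\end{ThmA}

The two outcomes occur in ${}^2\mathrm F_4(2)$ and $\PSU_5(2)$. It follows that \cite[Theorem C]{vB} applies to every amalgam which satisfies Hypothesis H and has no member of Ree type.

\begin{ThmB}
Under the hypothesis of the Main Theorem, neither of the models of $N_\fs(E_1)$ and $N_\fs(E_2)$ has Ree type.
\end{ThmB}

Theorem B uses the saturation of $\fs$. We do not prove its analogue for abstract amalgams.

The starting point for Theorem A is that, when $\bar S$ has rank one, every element of order $p$ in $S$ lies in a small normal subgroup of $G_i$. The part of $G_i$ which violates (E) therefore normalizes the subgroup generated by these elements, and we build our modules from the centre of that subgroup.

We use the amalgam method of Goldschmidt \cite{Gol} and Delgado--Stellmacher \cite{DS}. Proposition \ref{push} is modelled on Stellmacher's pushing up argument \cite{St86}, and its last step on the pushing up lemmas of \cite[Section 5]{vB}. The counting with centralizer chains follows Stellmacher's qrc-lemma \cite{St92}, and the use of subgroups of corank one is close to \cite{St96}. Solvable $2$-minimal amalgams were studied earlier by Hayashi \cite{Hay}.

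Section \ref{Prelims} contains module results, and Section \ref{Fusion} deduces the Main Theorem from Theorems A and B. Theorem A is proved in Sections \ref{Method}--\ref{Inactive}, and Theorem B in Section \ref{ReeSec}. Numbered references to \cite{vB} are to the arXiv version.

For a $p$-group $P$, we write $\Om P$ for the subgroup generated by its elements of order $p$, $\cA(P)$ for the set of its elementary abelian subgroups of largest order, and $J(P)=\gen{\cA(P)}$. Modules are finite and over $\mathrm{GF}(p)$ unless we say otherwise. A group $A$ is an \emph{offender} on $V$ if $A/C_A(V)$ is a non-trivial elementary abelian $p$-group of order at least $|V:C_V(A)|$. It is a \emph{best offender} if, in addition, $|A_1||C_V(A_1)|\le|A||C_V(A)|$ for all $A_1\le A$.

\section{Group Theory Preliminaries}\label{Prelims}

In this section $G$ is a $\mathcal K$-group of characteristic $p$, $Q=O_p(G)$, and $\bar G=G/Q$ has a strongly $p$-embedded subgroup. Fix a Sylow $p$-subgroup $S$ and put $T=\bar S$ and $B=N_G(S)$. By \cite[2.14, 2.15]{vB} there is a unique smallest normal subgroup $K\ge Q$ with $p$ dividing $|\bar K|$. Put
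\[R=O^p(K),\qquad U=[Q,R],\qquad H=N_G(S\cap K),\]
so that $G=RH$. A module or chief factor is \emph{non-central} if $R$ acts non-trivially on it. In that case every element of $S\setminus Q$ acts non-trivially. By the same references, $G$ is of one of four kinds.
\begin{itemize}
\item \emph{Tame}: $S\le K$, so $H=B$. If $m_p(T)>1$, inspection of the list in \cite[2.15]{vB} shows that $B$ is irreducible on $T/\Phi(T)$ and that $T=[T,B\cap R]$.
\item \emph{Wide}: $T$ is cyclic or generalized quaternion, $|T|>p$, and $\bar K=O_{p'}(\bar K)\,\Om T$. Here $\Om S\le S\cap K$, so $H$ normalizes $\Om S$ and $J(S)$. Also $\bar H$ is strongly $p$-embedded in $\bar G$.
\item \emph{Ree type}: $T\cong3^{1+2}_-$ and $\bar K/O_{3'}(\bar K)\cong\PSL_2(8)$. Here $B$ centralizes $S/(S\cap K)$, which has order $3$.
\item \emph{Suzuki type}: $p=5$ and $\bar G/O_{5'}(\bar G)\cong\mathrm{Sz}(32){:}5$.
\end{itemize}
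A \emph{natural module} is one on which $K$ acts as $\SL_2(q)$ acts on $\mathrm{GF}(q)^2$.

\begin{lemma}\label{quoted}
Let $W$ be a non-central irreducible module for a group between $KS$ and $G$. Let $A\le S$ with $\bar A\ne1$ elementary abelian.
\begin{enumerate}
\item Both $|W:C_W(A)|$ and $|[W,A]|$ are at least $|\bar A|$. If either equals $|\bar A|$, then $G$ is tame and $W$ is natural, with $q=|\bar A|=|T|$.
\item If $p$ is odd, $G$ is wide and $[W,A,A]=1$, then $p=3$ and every $K$-constituent of $W$ is natural.
\item If $p=2$, $[W,A,A]=1$, $|\bar A|\ge4$ and $|W:C_W(A)|\le2|\bar A|$, then $W$ is natural.
\item If $p=2$, $G$ is wide and $|[W,A]|=4$, then either $|W|=2^4$ and $K$ induces $\mathrm{Dih}(10)$ or $(3\times3){:}2$, or $|W|=2^6$ and $K$ induces $\SU_3(2)'$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are \cite[2.41]{vB}, \cite[2.35]{vB}, \cite[2.31, 2.55]{vB} and \cite[2.51]{vB} respectively. In (iv), $K$ cannot induce $\mathrm{Sym}(3)$, because $T$ acts faithfully on $R/C_R(W)$.
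\end{proof}

We use the following standard facts, mostly without reference.

\begin{lemma}\label{standard}
\begin{enumerate}
\item Let $N=\gen{N_0^R}$ be a $p$-group, where $Q$ normalizes $N_0$. If $R$ centralizes $N/[N,Q]$, then $N=N_0$.
\item If $U$ centralizes a non-central $RQ$-module $N$, then $C_N(Q)$ is non-central.
\item Let $V\nl S$ be elementary abelian, and suppose that $A\in\cA(S)$ does not centralize $V$. Then $A$ is a best offender on $V$, and some member of $\cA(S)$ acts quadratically and non-trivially on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $N=N_0[N,Q]$. Part (ii) is the $A\times B$-lemma, and (iii) follows from Timmesfeld replacement \cite[Section 9.2]{KS}.
\end{proof}

\begin{lemma}\label{wide}
Let $G$ be wide, and let $t\in S$ map to a generator of $\Om T$. Let $L=KS$, or $L=\gen{S,t'}$ with $t'$ conjugate to $t$ modulo $Q$. Let $W$ be an $L$-module on which $O^p(L)$ acts non-trivially.
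\begin{enumerate}
\item $|[W,t]|\ge p^2$, and equality requires $p=2$. If $s\in S$ has order $p^2$ in $T$, then $|[W,s]|\ge p^3$. If $T$ is generalized quaternion, then $|[W,S]|\ge2^4$.
\end{enumerate}
Assume from now on that $L=KS$ and that $W$ is irreducible.
\begin{enumerate}[resume]
\item If some $K$-constituent of $W$ is natural, then $W$ has a $K$-quotient $W_1\oplus W_2$, with each $W_i$ natural, on which $R$ induces $R/C_R(W_1)\times R/C_R(W_2)$.
\item If $[W,t,t]=1$, then $|[W,t^g,t]|\ge p^2$ for some $g\in R$.
\item Suppose that $p=2$ and $|[W,t]|=4$. Then either $T$ is cyclic and uniserial on $W$, with $(|T|,|W|)=(4,2^4)$ or $(8,2^6)$; or $|W|=2^6$, $L$ induces a subgroup of $\SU_3(2)$, and $C_W(B\cap L)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may take $W$ irreducible in (i), and then $T$ acts faithfully. For $p$ odd, the Hall--Higman theorem \cite{HH} gives $s$ a Jordan block of size at least $p(p-1)$, so $\dim[W,t]\ge p(p-2)\ge3$. For $p=2$, if $t$ were a transvection, then $\gen{t^L}$ would induce $\mathrm{Sym}(3)$ by \cite[2.41]{vB}, and $T$ would act faithfully on a group of order $3$. In all cases $[W,s]>[W,t]$. If $T$ is quaternion and $|[W,S]|=8$, then $s$ has a Jordan block of size $4$, so $T$ acts faithfully on $[W,S]$. But $\GL_3(2)$ has no quaternion subgroup.

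In (ii), $T$ cannot act faithfully on $C_3$ or $Q_8$, so two constituents have different kernels in $R$. As $\bar R=[\bar R,t]$, the group induced on their sum is the full direct product.

For $p$ odd, (iii) follows from (ii) and Lemma \ref{quoted}(ii). Let $p=2$ and work in $L/C_L(W)$. For $x=tt^g$ we have $2\dim[W,t^g,t]=\dim[W,x]$. Suppose that $\dim[W,x]=2$. Then $x$ has order $3$ and $\gen{x^s}\ne\gen x$. The group $\gen{x,x^s}$ has odd order, embeds in $\GL_4(2)$, and has both generators inverted by $t$. So it is $C_3\times C_3$, and $xx^s$ is inverted by $t$ with $\dim[W,xx^s]=4$. This proves (iii).

For (iv), apply Lemma \ref{quoted}(iv). If $|W|=2^4$, the normalizer in $\GL_4(2)$ of the group induced by $K$ has Sylow $2$-subgroups $C_4$ or $\mathrm{Dih}(8)$, so $|T|=4$. If $|W|=2^6$, the normalizer is $\Gamma\mathrm U_3(2)$. Then either $T\cong C_8$, or $T$ lies in $\SU_3(2)$ and centralizes its centre, which has no fixed points. In the cyclic cases listed, $\dim[W,t]=2$ forces a single Jordan block.
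\end{proof}

\begin{lemma}\label{natural}
Let $G$ be tame. Let $N$ be a $G$-module with exactly one non-central composition factor, and suppose that this factor is natural. Assume that $N=\gen{N_0^G}$, where $N_0$ is $B$-invariant and is centralized by some element of $S\setminus Q$. Put $D=C_{N_0}(R)$.

Then $[N,Q]\le D$. There is a subgroup $N_1$ of index $q$ such that $N_1=N_0[N,x]=C_N(x)$ for every $x\in S\setminus Q$ of order $p$ which centralizes $N_0$. If $N_1=N_0$, then $N/D$ is natural.
\end{lemma}
\begin{proof}
The non-central factor lies in $N/[N,Q]$, so $[N,Q]=[N_0,Q]\le D$. We pass to $N/D$ and write it additively. Now $S$ centralizes $N_0$, since $B$ is irreducible on $T$. Put $C=C_N(R)$. By \cite[2.30]{vB}, $N/C$ is natural, and $N_0$ maps isomorphically onto its $S$-fixed line.

By coprime action $K$ induces $\SL_2(q)$ on $N$. So the conjugates of $N_0$ define an equivariant section $\sigma\colon N/C\to N$ which is additive on lines, and $C$ is spanned by the elements $c(u,v)=\sigma(u+v)-\sigma(u)-\sigma(v)$. For $p$ odd, the central involution shows that $C=0$. For $p=2$, $c(u,v)$ depends only on $\det(u,v)$. Moreover $[\sigma(v),x]=\sigma([v,x])+c(v,[v,x])$, and $\det(v,[v,x])$ takes every non-zero value.

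In both cases $N_0[N,x]$ is the full preimage $N_1$ of the fixed line. It is centralized by $x$, since either $N_1=N_0$ or $x$ is an involution.
\end{proof}

\begin{lemma}\label{reemod}
Let $G$ have Ree type, let $x\in S\setminus Q$, and let $W$ be a non-central $R\gen x$-module. Then $[W,x,x]\ne1$ and $|[W,x]|\ge27$. If $x\notin K$ has order $3$, then $|[W,x,x]|\ge9$. A non-central $R$-module over any field of characteristic $3$ has dimension at least $7$.
\end{lemma}
\begin{proof}
We may take the modules irreducible and $\bar x$ of order $3$. The first claim is \cite[2.35]{vB}. The group induced by $R$ contains a solvable $\{2,7\}$-subgroup whose Sylow $7$-subgroup is not normal. It\^o's theorem \cite[Theorem 14.6]{Isa} gives the last claim. If $x\in K$, then two conjugates of $x$ generate a group covering $\PSL_2(8)$, so $2\dim[W,x]\ge7$.

Let $x\notin K$. Then $x$ normalizes, but does not centralize, a Sylow $7$-subgroup $P$ of $R/C_R(W)$. Take a composition factor $W_0$ of $W$ for $P\gen x$ on which $[P,x]$ acts non-trivially. By \cite{HH}, $x$ has a Jordan block of size $3$ on $W_0$. Since $-1$ is a power of $3$ modulo every power of $7$, $W_0$ is self-dual. As $P\gen x$ has odd order, $W_0$ is then not absolutely irreducible. So there are at least two blocks of size $3$.
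\end{proof}

\section{Amalgams in Fusion Systems}\label{Fusion}

Assume the hypothesis of the Main Theorem. As in \cite[Section 4]{vB}, models $G_1$, $G_2$ and $B$ of $N_\fs(E_1)$, $N_\fs(E_2)$ and $N_\fs(S)$ satisfy Hypothesis H. By Robinson's theorem \cite{Rob}, $\fs_0=\fs_S(G)$ for $G=G_1*_BG_2$. If $B\le M\le G$ and $M$ normalizes $V\le S$, then $\wt M=M/C_M(V)$ embeds in $\Aut_\fs(V)$. The saturation axioms therefore give:
\begin{equation}\label{sat}
\wt M\text{ is a finite $\mathcal K$-group},\qquad \wt S\in\mathrm{Syl}_p(\wt M),\qquad N_{\wt M}(\wt S)=\wt B.
\end{equation}

\begin{proof}[Proof of the Main Theorem]
By Theorem B, neither $G_i$ has Ree type. If $|\Out_S(E_i)|=p$, then the normalizer of $\Out_S(E_i)$ is strongly $p$-embedded. Theorem A covers the remaining cases of (E). So (E) holds, and \cite[Main Theorem]{vB} gives the list.
\end{proof}

\section{The Amalgam Method}\label{Method}

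Assume Hypothesis H. Let $G=G_1*_BG_2$ act on its coset tree $\Gamma$, and write $\Delta(\de)$ for the set of neighbours of a vertex $\de$. The notation and terminology of Section \ref{Prelims} apply to each stabilizer $G_\de$, and we write $Q_\de,K_\de,R_\de,U_\de,H_\de$. Put $Y_\de=\Om Z(\Om Q_\de)$.

Let $S_{\de,\la}$ be the Sylow $p$-subgroup of an edge stabilizer. The neighbours of $\de$ correspond bijectively to the Sylow $p$-subgroups of $G_\de$, so Sylow's theorem gives:
\begin{equation}\label{frat}
\text{if }\gen{S_{\de,\la},S_{\de,\mu}}\le L\le G_\de,\text{ then }\la^y=\mu\text{ for some }y\in L.
\end{equation}

Given a conjugacy-invariant family of subgroups $Z_\la\le Q_\la$, the \emph{critical distance} $b$ is the least distance $d(\al,\al')$ with $Z_\al\not\le Q_{\al'}$. Such a pair $(\al,\al')$ is \emph{critical}. We label its path $\al,\be,\al+2,\dots,\al'-1,\al'$ and put $S=S_{\al,\be}$. Thus $Z_\la\le G_\mu$ whenever $d(\la,\mu)\le b$.

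Suppose that $Z_\be$ is $B$-invariant and that $Z_\al=\gen{Z_\be^{G_\al}}$ is elementary abelian. Put $D_\al=C_{Z_\be}(R_\al)$. We call the pair $(Z_\al,Z_\be)$ \emph{natural} if $\al$ is tame, $[Z_\al,Q_\al]\le D_\al$, and $Z_\al/D_\al$ is a natural module with $S$-fixed line $Z_\be/D_\al$. Neighbours $\de,\de'$ of $\al$ are then \emph{opposite} if $Z_\de\ne Z_{\de'}$. In that case $Z_\de\cap Z_{\de'}=D_\al$.

\begin{lemma}\label{block}
Let $\de,\de'$ be wide neighbours of $\al$ with $S_{\al,\de}=Q_\al Q_\de$. Let $\tau\in Q_\de$ and $\tau'\in Q_{\de'}$ have order $p$, and let $E\nl Q_\al$ be normalized by $\tau$ and $\tau'$. Suppose that
\[[Q_\al\cap Q_\de,\tau]\le E\cap Q_{\de'}\quad\text{and}\quad[Q_\al\cap Q_{\de'},\tau']\le E\cap Q_\de.\]
Then $O^p(\gen{\tau,\tau'})$ centralizes $Q_\al/E$.
\end{lemma}
\begin{proof}
Let $x\in Q_\al$ and $y=[x,\tau]\in Q_\al\cap Q_\de$. Modulo $[Q_\al\cap Q_\de,\tau]$ we have $y^p\equiv[x,\tau^p]=1$, so $y^p\in Q_{\de'}$. As $\de'$ is wide, $y\in\Phi(Q_\al)(Q_\al\cap Q_{\de'})$. Hence $\tau$ and $\tau'$ both centralize $y$ modulo $\Phi(Q_\al)E$. By symmetry, $\gen{\tau,\tau'}$ acts quadratically on $Q_\al/\Phi(Q_\al)E$.
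\end{proof}

\begin{proposition}\label{push}
Let $B\le P\le G_\be$, and let $Q'_\be\ge Q_\be$ be a normal $p$-subgroup of $P$. Let $Z_\be\nl P$ be such that $(Z_\al,Z_\be)$ is natural and $Z_\al\le Q_\be$. Work in the coset tree of $\gen{G_\al,P}$, with $Q'_\de$ in place of $Q_\de$ at the conjugates of $\be$, and put $V_\de=\gen{Z_\la\mid\la\in\Delta(\de)}$. Then the following conditions cannot all hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An element of order $p$ in $Q'_\be$ centralizes $Z_\al$ if it lies in $Q_\al$, and otherwise has centralizer $Z_\be$ in $Z_\al$.
\item The critical distance $b$ of the conjugates of $Z_\al$ is finite and even.
\item If $b\ge4$, $(\al,\al')$ is critical and $\de\in\Delta(\al)$, then $V_\de\cap Q_{\al'-2}\le Q'_{\al'-1}$.
\item Either $\be$ is wide, with $Q'_\be=Q_\be$ or $[V_\be,R_\be]=1$; or $Q'_\be=Q_\be$ and $[Q_\al,R_\al]\le C_{Q_\be}(Z_\al)$.
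\end{enumerate}
\end{proposition}
\begin{proof}
Assume that they hold, and put $N_\al=[Z_\al,R_\al]$. Note that $Q'_\de$ centralizes $V_\de/Z_\de$. If $(\al,\al')$ is critical, then by (a) so is $(\al',\al)$, and $S=Z_{\al'}Q_\al$. The group $[Z_\al,Z_{\al'}]$ lies in $Z_\be\cap Z_{\al'-1}$, but in neither $D_\al$ nor $D_{\al'}$. Every elementary abelian $A$ with $Z_\al\le A\le Q'_{\al'-1}$ equals $Z_\al C_A(Z_{\al'})$.

\emph{Step 1: if $b\ge4$ and $\de$ is opposite to $\be$, then $V_\de\cap Q_{\al'-2}\le V_\be$.} By (c), $\gen{Z_{\al'},Q'_\de}$ centralizes $(V_\de\cap Q_{\al'-2})/Z_\al$. By \eqref{frat}, this group contains an element taking $\de$ to $\be$.

\emph{Step 2: extending critical pairs.} Let $b\ge4$. Call $\nu\in\Delta(\be)$ \emph{free} if $Z_\nu\not\le V_\de$ for some $\de$ opposite to $\be$. Free vertices exist, since otherwise the abelian group $V_\be$ would be normal in $\gen{G_\al,P}$.

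Given such $\nu$ and $\de$, choose $y\in\gen{Z_{\al'}^{G_\al}}$ with $\de^y=\be$. Then $y$ centralizes $D_\al$, and $\be^y$ is opposite to $\be$. By Step 1, $(\nu^y,\al'-2)$ is critical. The group $\rho=[Z_{\nu^y},Z_{\al'-2}]\le Z_{\be^y}$ is centralized by $Z_{\al'}$. Hence
\begin{equation}\label{rho}
\rho\le D_\al\quad\text{and}\quad\rho=\rho^{y^{-1}}\not\le D_\nu.
\end{equation}
Repeat this extension and relabel. We obtain a path on which $(\al+2i,\al'+2i)$ is critical for every $i\le1$, and on which the two neighbours of each such $\al+2i$ are opposite.

\emph{Step 3: $b\le4$.} Let $b\ge6$. The pair $(\al+2-b,\al+2)$ is critical, so $Z_{\al+2}\not\le V_{\al-1}$ and $\nu=\al+2$ is free. The corresponding group $\rho\le Z_{\al'-2}$ is centralized by $Z_{\al'+2}$. Thus $\rho\le Z_\be\cap Z_{\al+3}=D_{\al+2}$, against \eqref{rho}.

\emph{Step 4: if $b=4$, then $[N_\al,Q_\al]=1$.} Under the second alternative of (d), this is the three subgroups lemma. So let $\be$ be wide.

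We first show that $V_\de\le Q_\be$ for $\de$ opposite to $\be$. This is clear if $Q'_\be=Q_\be$. Otherwise $U_\be$ centralizes $V_\be$, and so lies in $Q_\al\cap Q_{\al+2}$. Step 1 then gives $[U_\be,V_\de]\le V_\be$. As $R_\be$ centralizes $V_\be$, we get $V_\de\le Q_\be$.

Now let $\tau\in Z_{\al'}\setminus Z_{\al+3}$. Then $\tau\in Q_\be$ and $Q_\al\cap Q_\be=Z_{\al-2}(Q_\al\cap Q_\be\cap Q_{\al+2})$. Step 1 for the pair $(\al+2,\al-2)$ gives $[Q_\al\cap Q_{\al+2},\tau]\le V_{\al+3}\cap Q_\al\le V_\be$. Therefore
\[[Q_\al\cap Q_\be,\tau]\le\gen{V_\be,V_{\al-1},V_{\al-1}^\tau}\le C_{Q_\al}(Z_\al)\cap Q_{\al-1}.\]
The mirror statement holds for $\tau'\in Z_{\al-4}\setminus Z_{\al-3}$. By Lemma \ref{block}, $L=O^p(\gen{\tau,\tau'})$ centralizes $Q_\al/C_{Q_\al}(Z_\al)$. So $Q_\al$ centralizes $[Z_\al,L]$, which covers $Z_\al/D_\al$. The claim follows.

\emph{Step 5: $b=2$.} Let $b=4$ and put $\rho(\nu,\be)=[N_\nu,S_{\nu,\be}]$. By Step 4, the group $\rho$ of Step 2 equals both $\rho(\al'-2,\al'-3)$ and $\rho(\nu,\be)^y$. So $\rho=\rho(\nu,\be)$ for every free $\nu$. The set of free vertices is $S$-invariant, so both $S$ and $S_{\nu,\be}$ normalize $\rho$. By \eqref{frat}, $\rho(\al,\be)=\rho\le D_\al$, which is false.

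\emph{Step 6: the final contradiction.} Put $Q_1=Q_\al\cap Q_\be$. We have $[Q_1,Z_{\al'}]\le Z_\be$. It follows that $[Q_\al,R_\al]\le Z_\al$: directly under the second alternative of (d), and by Lemma \ref{block} and the Baer--Suzuki theorem under the first. So $Q_1\nl G_\al$ and $[N_\al,Q_\al]=1$. As $R_\al$ acts non-trivially on $Q_1/\Phi(Q_1)$, we have $\Phi(Q_1)\cap Z_\al\le D_\al$.

Let $\tau\in N_{\al'}\setminus Z_\be$ and $F=Q_1\cap Q_{\al'}$. Since $Q_\be=Z_\al(Q_\be\cap Q_{\al'})$, an element $w\in Q_\be$ lies in $Q_{\al'}$ exactly when $[w,\tau]\in D_\al$. Also $V_\be=N_{\al'}(V_\be\cap Q_1)$, and $[V_\be\cap Q_1,Q_1]\le\Phi(Q_1)\cap Z_\be\le D_\al$. Hence $F=\{w\in Q_1\mid[w,V_\be]\le D_\al\}$, and $F$ is $B$-invariant.

We claim that $Q_\al$ centralizes $Q_\be/F=Z_\al F/F\times Z_{\al'}F/F$. If $p=2$ and $x\in Q_\al$, then $[\tau,\tau^x]=(\tau\tau^x)^2\in\Phi(Q_1)\cap Z_\be\le D_\al$, so $\tau\tau^x\in F$. If $p$ is odd, let $z\in B\cap R_\al$ be a $p'$-element inverting $Z_\al/D_\al$. Then $Q_\al=Z_\al C_{Q_\al}(z)$ and $Q_\be/F=Z_\al F/F\times C_{Q_\be/F}(z)$, and $C_{Q_\al}(z)$ centralizes both factors. This proves the claim.

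So $S$ normalizes $Q_\be\cap Q_{\al'}=Z_{\al'}F$. By \eqref{frat}, $Q_\be\cap Q_{\al'}=Q_\be\cap Q_\al$, which is absurd.
\end{proof}

\begin{proposition}\label{both}
Let $\{\al,\be\}$ be an edge with $[Y_\be,R_\be]\ne1$. If $\be$ is wide, then $R_\al$ centralizes $Y_\al$. If $\be$ has Ree type, then $R_\al$ centralizes $\Om Z(Q_\al)$.
\end{proposition}
\begin{proof}
Suppose not. In the second case, redefine $Y_\al=\Om Z(Q_\al)$. Take a critical pair $(\de,\de')$, at distance $b$, for the family of all $Y_\la$. Then $Y_\de\cap Q_{\de'}=C_{Y_\de}(Y_{\de'})$, and symmetrically. By Lemma \ref{quoted}(i), each group is an offender on the other and has a unique non-central chief factor, which is natural. So both vertices are tame. We may take the pair to be $(\al,\al')$, and $b$ is even.

For $\de\in\Delta(\al)$ we get $Y_\de Y_\al\le Q_{\al'-1}$, and hence $[Y_\de,Y_{\al'}]\le Y_\al$. Put $Z_\be=Y_\be$ and $Z_\al=\gen{Z_\be^{G_\al}}$. Then $[Z_\al,R_\al]\le Y_\al$, and $R_\al$ does not normalize $Z_\be$. So $Z_\al=Y_\be[Y_\al,R_\al]$, and $Z_\al$ is centralized by $\Om(Q_\al\cap Q_\be)$. The subgroup $N_1$ of Lemma \ref{natural} is therefore centralized by $\Om Q_\be$, and so equals $Z_\be$.

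Thus (a) and (b) of Proposition \ref{push} hold with $P=G_\be$ and $Q'_\be=Q_\be$. An element of order $p$ in $Q_{\al'-3}\cap Q_{\al'-2}$ centralizes $Z_{\al'-2}\ge Y_{\al'-1}$, which gives (c). If $\be$ has Ree type, then $p$ is odd and $Z_\al=[Y_\al,R_\al]\times D_\al$. So $[Q_\al,R_\al]$ centralizes $Z_\al$ and lies in $Q_\be$. Hence (d) holds in both cases, a contradiction.
\end{proof}

We begin the proof of Theorem A, so one vertex is wide and neither has Ree type. If the other vertex has Suzuki type, then neither $G_i$ involves $\SL_2(5)$. Glauberman's ZJ-theorem \cite{Gla} then gives a non-trivial subgroup of $S$ normal in both. So every vertex is wide or tame.

Put $Z_S=\Om Z(\Om S)$. It centralizes $\Om Q_\de$ and $Q_\de/\Om Q_\de$, so $Z_S\le Y_\de$ for both vertices $\de$ of the edge. Each $H_\de$ normalizes $Z_S$, and hence no non-trivial element of $Z_S$ is centralized by both groups $R_\de$. By Proposition \ref{both}, either some wide vertex $\be$ has $[Y_\be,R_\be]=1$, or we are in the situation of the next section.

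\section{$[Y_\be,R_\be]=1$ with $\be$ tame}

\begin{proposition}\label{tamecase}
There is no edge $\{\al,\be\}$ with $\al$ wide, $\be$ tame and $[Y_\be,R_\be]=1$.
\end{proposition}
\begin{proof}
Suppose that there is. Then $Z_\al=\gen{\Om Z(S)^{G_\al}}$ is non-central and $C_S(Z_\al)=Q_\al$.

\emph{Step 1: $Z_\al\le Q_\be$.} Otherwise put $Z_0=Z_\al\cap Q_\be$ and $U_0=\gen{Z_0^{G_\be}}\ge U_\be$. Then $Z_\al$ centralizes $U_0\cap Q_\al$, which has index $p$ in $U_0$. So $|S/Q_\be|=p$, and $\hat U=U_0/\Phi(U_0)[U_0,Q_\be]$ has a unique non-central factor, which is natural.

Choose $g\in G_\be$ and $t\in Z_0^g\setminus Q_\al$. Then $t$ centralizes $Z_0\cap Q_\al^g$, which has index at most $p^2$ in $Z_\al$. By Lemma \ref{wide}(i), $p=2$ and $Z_0\cap Q_\al^g=C_{Z_\al}(t)\ge[Z_\al,t]=[Z_\al,U_0]$. So $Z_\al^g$ centralizes $[\hat U,Z_\al]$. But $Z_\al$ and $Z_\al^g$ induce transvections on $\hat U$, and only the second fixes $t$. They therefore fix different lines of the natural factor, a contradiction.

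As $Z_\al$ has no offenders, its critical distance $b$ is now odd and at least $3$. So $V_\be=\gen{Z_\al^{G_\be}}$ is abelian, and it is non-central. By Lemma \ref{standard}(ii), $U_\be\not\le Q_\al$.

\emph{Step 2: $V_\be$ has at least two non-central $K_\be$-composition factors.} Otherwise $R_\be$ centralizes $[V_\be,Q_\be]$. Then $U_\be$ is quadratic on $Z_\al$, so $|U_\be Q_\al/Q_\al|=p$. Choose $z\in Z_\al$ whose image in $V_\be/C_{V_\be}(R_\be)$ is non-trivial and $S$-fixed. Then $[V_\be,U_\be]=[\gen{z^{R_\be}},U_\be]=[z,U_\be]$ has order $p$, against Lemma \ref{wide}(i).

\emph{Step 3: the structure of $V_\be$.} We have $J(S)\le Q_\al$, so some $A\in\cA(S)$ has $|AQ_\be/Q_\be|=p^k>1$. Start from $A_0=A\cap Q_\be$, and intersect successively with groups $Q_\la$, $\la\in\Delta(\be)$, until $C_A(V_\be)$ is reached. Suppose that there are $s$ proper steps. Each has index $p$ and enlarges the centralizer in $V_\be$ by a factor of at least $p^2$. So
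\[\max(p^{2s},p^{2k})\le|V_\be:C_{V_\be}(A)|\le p^{k+s}.\]
Hence $s=k$ and equality holds. So $p=2$, and $V_\be$ has two non-central factors, both natural with $q=2^k$. Also $|Z_\al:C_{Z_\al}(t)|=4$ for each involution $t\in S\setminus Q_\al$.

Now $C_{Z_\al}(t)\le Z_S$ is centralized by $R_\be$. So $E_\be=[Z_\al,t]$ is normal in $G_\be$ of order $4$, and $E_\be=[V_\be,\Om Q_\be]=[V_\be,A_0]$. By Lemma \ref{wide}(i), $U_\be\le Q_\al\gen t$. So $U_\be$ centralizes $V_\be/E_\be$, and hence so does $Q_\al\cap Q_\be$.

\emph{Step 4: a critical pair.} Let $(\al,\al')$ be critical. Then $Z_\al$ centralizes a subgroup of index at most $2q$ in $V_{\al'}$. So $q=2$ and $V_{\al'}\cap Q_\be\not\le Q_\al$. Thus $Z_\al\cap Q_{\al'}$, which has index $2$ in $Z_\al$, acts non-trivially on some $Z_\la$ with $\la\in\Delta(\al')$. It then acts non-trivially on $Z_\la\cap Q_\be$. This gives $t\in(Z_\la\cap Q_\be)\setminus Q_\al$, and shows that $E_\be\cap E_{\al'}\ne1$ for every critical pair.

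By Lemma \ref{wide}(iii), choose $\de\in\Delta(\al)$ with $C_{E_\de}(t)=1$. As $t$ centralizes $E_{\al'-2}\le V_{\al'}$, we have $E_\de\cap E_{\al'-2}=1$. Hence $V_\de\le Q_{\al'-2}$ and $Z_{\al'-1}\le Q_\de$, and these two groups commute. So $V_\de\le G_{\al'}$ and $V_\de=Z_\al C_{V_\de}(Z_\la)$. Thus $L=\gen{t,S_{\al,\de}}$ normalizes $V_\de$.

Let $u\in U_\de\setminus Q_\al$. By the three subgroups lemma, $[Q_\al\cap Q_\de,u]$ centralizes $V_\de$. So $u$ centralizes a subgroup of index at most $2$ in $Q_\al/C_{Q_\al}(V_\de)$. By Lemma \ref{wide}(i), $O^2(L)$ centralizes this quotient. But then $L$ normalizes $[V_\de,Q_\al\cap Q_\de]=E_\de$, contradicting $C_{E_\de}(t)=1$.
\end{proof}

\section{$[Y_\be,R_\be]=1$ with $\be$ wide}\label{Inactive}

In this section $\be$ is wide and $[Y_\be,R_\be]=1$. Put $H=H_\be$ and $T=S/Q_\be$. Then $Z_\be=Z_S$ is normal in $G_\be$, and $Z_\al=\gen{Z_\be^{G_\al}}\le Y_\al$ is non-central. Put $O=O^p(O^{p'}(H))$, so that $H=OB$. We must show that $O=1$ and that $T\cong C_4$ or $Q_8$. We shall also find that $\al$ is tame.

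Call $Z_\al$ \emph{natural} if $\al$ is tame and $Z_\al$ has a unique non-central chief factor, which is natural. In that case $\Om S\not\le Q_\al$, and the subgroup $N_1$ of Lemma \ref{natural} is centralized by $\Om S$. So $(Z_\al,Z_\be)$ is a natural pair satisfying Proposition \ref{push}(a). Moreover $Z_\al\le Q_\be$, as otherwise $Z_\al\cap Q_\be=Z_\be$ and $Z_\al$ centralizes $Q_\be/Z_\be$.

\begin{lemma}\label{end}
Put $C=C_{Q_\be}(U_\be)$. Suppose that $O$ centralizes $U_\be$, and that some subgroup $P$ with $S=PQ_\be$ centralizes $C/Z_\be$ and $Z_\be$. Then $O=1$.
\end{lemma}
\begin{proof}
We have $[Q_\be,O]\le C$ and $O\le\gen{P^H}$. So $O$ centralizes $Q_\be$.
\end{proof}

\subsection{$Z_\al$ is natural and $[Z_\al,R_\be]\ne1$}\label{natsec}

Let $b$ be the critical distance of $Z_\al$, and let $(\al,\al')$ be critical. By Proposition \ref{push}, $b\ge3$. For a wide vertex $\de$ and $\la\in\Delta(\de)$, put $M_{\de,\la}=\gen{Z_\la^{R_\de}}$. This group is abelian, and $M_{\de,\la}/Z_\de$ is a non-central module centralized by $Q_\de$. Note that $D_\ka=D_\la$ for $\ka\in\la^{R_\de}$.

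\begin{lemma}
$U_\be\not\le Q_\al$. In particular, $S=Q_\al Q_\be$.
\end{lemma}
\begin{proof}
Otherwise $R_\be$ normalizes $Q_\al\cap Q_\be$, so $\Om(Q_\al\cap Q_\be)$ centralizes $M_{\be,\al}$.

Suppose that $b$ is odd, and put $M'=M_{\al',\al'-1}$. Then $M'$ centralizes $M_{\be,\al+2}\cap Q_{\al'}$, so $M'\le Q_\be$ by Lemma \ref{wide}(i). Since $M'$ centralizes $Z_\al\cap Q_{\al'}$, we get $|M':M'\cap Q_\al|\le p$. This contradicts Lemma \ref{wide}(i) at $\al'$.

So $b$ is even. Let $\de$ be opposite to $\be$, and put $M=M_{\de,\al}$ and $M'=M_{\al'-1,\al'-2}$. Then $Z_{\al'-2}$ centralizes $M$ and $Z_\al$ centralizes $M'$. So $M\le Q_{\al'-2}$ and $M'\le Q_\al$. As $M$ centralizes $M'\cap Q_\de$, we get $M\le Q_{\al'-1}$. Hence $[M,Z_{\al'}]\le Z_\al$, and $M=M_{\be,\al}$ by \eqref{frat}. Thus $M_{\be,\al}\nl G_\al$. So $\Om(Q_{\al'-3}\cap Q_{\al'-2})$ centralizes $M'$ and lies in $Q_{\al'-1}$. This contradicts Proposition \ref{push}.
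\end{proof}

\begin{lemma}\label{local}
Let $\de$ be opposite to $\be$ and let $\tau\in S\setminus Q_\al$. Then $\tau$ centralizes no subgroup of index at most $p$ in $M_{\de,\al}/Z_\al$.
\end{lemma}
\begin{proof}
Put $M=M_{\de,\al}$ and $L=\gen{\tau,S_{\al,\de}}$, and suppose that $\tau$ centralizes such a subgroup $M_0/Z_\al$. If $[M,Q_\al]\le M_0$, then $L$ normalizes $M_0$. Otherwise $N=\gen{M^L}$ satisfies $N=M[N,Q_\al]$, so $N=M$, and we replace $M_0$ by $M$. So we may assume that $L$ normalizes $M_0$.

The module $E=Q_\de/C_{Q_\de}(M/D_\al)$ is non-central, and $Q_1=Q_\al\cap Q_\de$ contains $[Q_\de,S_{\al,\de}]$. The centralizer of $M_0/D_\al$ in $E$ is trivial if $q>p$, and has order at most $p$ if $q=p$. So by Lemma \ref{wide}(i), $Q_1$ induces on $M_0/D_\al$ an elementary abelian group of order at least $p^2$, and at least $8$ if $T$ is quaternion. The same holds for $Q_1^\tau\le Q_\al$. But $[M_0,Q_1^\tau\cap Q_\de]\le Z_\de^\tau\cap Z_\de=D_\al$. So this elementary abelian group is a section of $T$, which is impossible.
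\end{proof}

\begin{lemma}
$b$ is odd and $q=p$.
\end{lemma}
\begin{proof}
Let $\de$ be opposite to $\be$, put $M=M_{\de,\al}$, and let $\ka$ range over $\al^{R_\de}$.

Suppose that $b$ is even. If $(\ka,\al'-2)$ is critical, then $[Z_\ka,Z_{\al'-2}]$ lies in $Z_\de$ but not in $D_\al$, and yet it is centralized by $Z_{\al'}$. This is impossible, so $M\le Q_{\al'-2}$. Then $Z_{\al'}$ centralizes $(M\cap Q_{\al'-1})/Z_\al$, against Lemma \ref{local}.

So $b$ is odd. Suppose that $q>p$, and let $t\in Z_\al\setminus Q_{\al'}$. Each $Z_\la\cap Q_\be$ with $\la\in(\al'-1)^{R_{\al'}}$ properly contains $Z_{\al'}$. If $t$ centralized all these groups, then $[Q_{\al'},t]$ would lie in each $Q_\la$, and hence so would $U_{\al'}$. So there is such a $\la$ and some $\tau\in(Z_\la\cap Q_\be)\setminus Q_\al$. The group $[Z_\al\cap Q_{\al'},\tau]$ shows that, for every critical pair,
\[Z_\be\cap Z_{\al'}\text{ lies in neither $D_\al$ nor $D_{\al'-1}$}.\]
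On the other hand $Z_\de\cap Z_{\al'-2}\le C_{Z_\de}(\tau)=D_\al$. So neither $(\ka,\al'-2)$ nor $(\al'-1,\de)$ is critical, and $[Z_\ka,Z_{\al'-1}]=1$. Thus $M\le G_{\al'}$ and $M=Z_\al(M\cap Q_{\al'})$. As $Z_\al\cap Q_{\al'}$ has image of order $q/p$ modulo $Q_\la$, the group $Z_\al C_M(\tau)$ has index at most $p$ in $M$. This again contradicts Lemma \ref{local}.
\end{proof}

Let $t\in Z_\al\setminus Q_{\al'}$, and let $M'=M_{\al',\mu}$ for any $\mu\in\Delta(\al')$. Then $t$ centralizes $M'\cap Q_\be\cap Q_\al$, which has index at most $p^2$ in $M'$. Lemma \ref{wide}(i) gives $p=2$ and
\begin{equation}\label{four}
M'\not\le Q_\be,\qquad M'\cap Q_\be\not\le Q_\al,\qquad C_{M'/Z_{\al'}}(t)=(M'\cap Q_\be\cap Q_\al)/Z_{\al'}.
\end{equation}
Choose $\la\in\mu^{R_{\al'}}$ and $t'\in Z_\la\setminus Q_\be$. Then $(\la,\be)$ is critical, and \eqref{four} applies to $t'$ and $M=M_{\be,\al}$. So $M\cap Q_{\al'}\not\le Q_\la$, and $t'$ does not centralize $Z_\al/Z_\be$.

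Put $W=M/Z_\be$. Then $W=[W,R_\be]\times C_W(R_\be)$, and $W$ is generated by the conjugates of the $B$-invariant subgroup $Z_\al/Z_\be$ of order $2$. By Lemma \ref{wide}(iv), $T$ is cyclic and uniserial on the irreducible module $[W,R_\be]$. Hence $M_1=[M,Q_\al]Z_\al$ has index $2$ in $M$.

\begin{lemma}
$b=3$.
\end{lemma}
\begin{proof}
Let $b\ge5$, let $\tau\in(M'\cap Q_\be)\setminus Q_\al$, and let $\de$ be opposite to $\be$. Then $\tau$ centralizes $V=\gen{Z_\nu\mid\nu\in\Delta(\al'-2)}$, so $Z_\de\cap V\le D_\al$. By \eqref{four}, no pair $(\ka,\al'-2)$ with $\ka\in\al^{R_\de}$ is critical. By \eqref{four} again, $(\al'-1,\de)$ is not critical. It follows that $M_{\de,\al}$ centralizes $Z_{\al'-1}$.

So the group $N=\gen{M,M_{\de,\al}\mid\de\text{ opposite to }\be}$ is abelian, $S$-invariant and contained in $G_{\al'}$. Hence $N=MC_N(t')$, and $L=O^2(\gen{t',S})$ centralizes $N/M$. Since $t'$ moves $Z_\al/Z_\be$, $L$ acts non-trivially on $W$. By Lemma \ref{quoted}(iv), it induces the same group on $W$ as $R_\be$. So $U_0=[Q_\be,L]\not\le Q_\al$.

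Fix $\de$. As $S=Q_\al U_0$, the group $N_0=MM_{\de,\al}$ is $S$-invariant. Let $y\in G_\al$ interchange $\be$ and $\de$, and put $N_1=[N_0,Q_\al]Z_\al=M_1M_1^y$. Then $M\not\le N_1$, since otherwise $N_0=N_1$. The group $[N_1M,U_0]Z_\be$ is $LS$-invariant and lies in $N_1\cap M$. So it does not contain $[M,R_\be]$, and it is centralized by $L$. The three subgroups lemma gives $[N_1,U_0]\le Z_\be$. Thus $U_0$ centralizes $M_1^y/Z_\al$, against Lemma \ref{local}.
\end{proof}

\begin{proposition}
$T\cong C_4$ and $O=1$.
\end{proposition}
\begin{proof}
Apply \eqref{four} with $\mu=\al+2$ and relabel. We obtain neighbours $\be,\be'$ of a vertex $\al$ such that $M=M_{\be,\al}\not\le Q_{\be'}$ and $M'=M_{\be',\al}\not\le Q_\be$. Take $t\in M\setminus Q_{\be'}$ and $t'\in M'\setminus Q_\be$, each in a conjugate of $Z_\al$. Put $D=D_\al$, $U=U_\be$, $W'=M'/Z_{\be'}$ and $T'=S_{\al,\be'}/Q_{\be'}$.

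By \eqref{four}, $Z_\be\ne Z_{\be'}$ and $Z_\al/Z_\be\le[W,t']$. So $W$ is irreducible and uniserial, and likewise $W'$. Write $M'_i$ for the submodule of index $2^i$ in $M'$ that contains $Z_{\be'}$. Then $M'_1=M'\cap Q_\be$. By \eqref{four}, $M'_2$ is centralized by every conjugate of $Z_\al$ in $M$ that is not contained in $Q_{\be'}$. These conjugates generate $M$, so $[M,M'_2]=1$.

\emph{The structure of $Q_\be$.} Put $C_\be=C_{Q_\be}(M/D)$, so that $Q_\be/C_\be$ is dual to $W$. As $C_\be$ centralizes $[W',t]$, the group $M(C_\be\cap Q_{\be'})$ has index at most $2$ in $C_\be$. It is centralized by $t'$ modulo $M$. So $R_\be$ centralizes $C_\be/M$.

Since $t'$ does not centralize $(Q_\al\cap Q_\be)/C_\be$, there is $x\in U\cap Q_\al$ with $\tau=[t',x]\notin C_\be$. Then $\tau\notin M'_2$, so $x$ generates $T'$. Repeated commutation of $M'$ with $x$ passes through $U$, $C_\be$, $M$, $Z_\be$ and $1$. So $|W|=2^4$ and $|T|=4$.

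Now $M'_2=[M',t]Z_{\be'}\le M$. So $[M',x,x]\le[U,U]\cap M$, and this group is not contained in $Z_\be$. Hence $M\le[U,U]Z_\be$. It follows that $U/\Phi(U)\cong Q_\be/C_\be$, and that $M=[\Phi(U),R_\be]Z_\be\nl G_\be$.

\emph{$O$ centralizes $W$.} The group $K_\be/Q_\be$ is $\mathrm{Dih}(10)$ or $(3\times3){:}2$. As $|T|=4$, it is centralized by $O$. If $O$ centralizes $E=U/\Phi(U)$, there is nothing to prove. Otherwise $R_\be O$ induces $\mathrm{GF}(16)^\times$ on $E$. Then $\Lambda^2E$ has a factor of dimension $4$ centralized by $O$, and a factor of dimension $2$ centralized by $R_\be$. If $[U,U]\not\le M$, then $[U,U]M/M$ is the second factor, and $[\tau,U]M/M$ has order $4$. But $[\tau,U\cap Q_\al]\le M'_2\le M$ and $|U:U\cap Q_\al|=2$. So $[U,U]\le M$, and $W$ is the first factor.

\emph{$O$ centralizes $U$.} We now know that $H$ normalizes $Z_\al$. Let $F$ be generated by the non-trivial commutators of involutions of $S$ with elements of $Z_\al$. These commutators lie in $Z_\be\setminus D$ and are permuted by $H$. So $F\cap D$, which consists of their products of even length, is normal in both $G_\be$ and $G_\al$. Hence $|F|=2$ and $Z_\be=F\times D$. The conjugates of the involution $\tau$ generate $U$, so $[M,U]=F$. Thus $E$ is dual to $W$ as a $G_\be$-module, and $O$ centralizes $U$.

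\emph{Conclusion.} Let $C=C_{Q_\be}(U)$, so that $C\le C_\be$ and $C\cap Z_\al=Z_\be$. As $C$ centralizes $[M',x]$, which covers $M'_1/Z_{\be'}$, we have $C\le Q_{\be'}$. Then $[C,M']\le C\cap Z_{\be'}=D$, so $C\le C_{\be'}$. By symmetry there is $x'\in U_{\be'}\cap Q_\al$ generating $T$. We have
\[[C,x']\le C\cap M'\le C\cap C_{M'}(x)\le C\cap Z_\al=Z_\be.\]
Also $x'$ centralizes $F\times D$. Lemma \ref{end} now applies with $P=\gen{x'}$.
\end{proof}

\subsection{The remaining case}

We may now assume that $R_\be$ centralizes $Z_\al$ if $Z_\al$ is natural. Put $X=\gen{H,G_\al}$, and let $\Gamma_X\subseteq\Gamma$ be its coset tree. Put $V_\be=\gen{Z_\al^H}$ and $V=\gen{Z_\al^X}$. Note that $\Om S\le S\cap K_\be\nl H$. So an element of order $p$ which fixes one edge of $\Gamma_X$ at a conjugate of $\be$ fixes all such edges.

Suppose that $Z_\al\not\le Q_{\al'}$ for some $\al'\in\al^X$. At minimal distance, $Z_\al$ and $Z_{\al'}$ are offenders on each other, so $Z_\al$ is natural. This contradicts Proposition \ref{push} with $P=H$ and $Q'_\be=S\cap K_\be$. Hence $V$ is an elementary abelian subgroup of $S$. It is normal in $X$, so $R_\be$ does not normalize it.

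For an elementary abelian subgroup $A\le S$, put $e(A)=|V:C_V(A)|/|A:C_A(V)|$.

\begin{lemma}\label{excess}
If $[V,A]\ne1$, then $e(A)\ge p$. If $e(A)=p$, then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[V,R_\al]\le Z_\al$, and $Z_\al$ is not natural. There is $\mu\in\al^X$, fixed by $\Om S$, with $V=Z_\mu C_V(A)$ and $A\cap Q_\mu=C_A(V)$.
\item $Z_\al$ is natural with $q=p$, and $V/Z_\al$ has exactly one non-central factor, which is natural. Some $a\in A$ has $|[V,a]|=p^2$.
\end{enumerate}
In case \textup{(b)}, put $N_\al=\gen{V_\be^{G_\al}}$. Then $V=\gen{N_\al^H}$ and $[V,\Om C_{Q_\be}(V_\be)]\le V_\be$.
\end{lemma}
\begin{proof}
There is $\mu\in\al^X$ fixed by $A$ with $A\not\le Q_\mu$. Since $A\cap Q_\mu$ centralizes $Z_\mu$, Lemma \ref{quoted}(i) gives
\[e(A)\ge e(A\cap Q_\mu)\,\frac{|Z_\mu:C_{Z_\mu}(A)|}{|A:A\cap Q_\mu|}\ge e(A\cap Q_\mu).\]
Iterating, we find $A^*\le A$ with $e(A^*)\le e(A)$ and $C_{A^*}(V)=A^*\cap Q_\nu<A^*$ for some $\nu\in\al^X$. Each non-central $G_\nu$-factor of $V$ contributes at least $|A^*Q_\nu/Q_\nu|$ to $|V:C_V(A^*)|$.

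If $e(A)\le1$, then $Z_\al$ is natural and $[V,R_\al]\le Z_\al$. So $V=V_\be$ is centralized by $R_\be$, a contradiction. Now let $e(A)=p$. Either there is one non-central factor, or $|A^*Q_\nu/Q_\nu|=p$ and there are two, both natural. So (b) holds unless $[V,R_\al]\le Z_\al$.

In the latter case $Z_\al$ is not natural, as before. Also $V$ is generated by the conjugates of $Z_\al$ under $\gen{H,H_\al}$, and this group normalizes $\Om S$. Choose $\mu$ among the corresponding vertices. The displayed fraction is then at least $p$, so $e(A\cap Q_\mu)=1$, and (a) follows.

In case (b), $R_\al$ does not normalize $V_\be$, so both natural factors lie in $N_\al$. Hence $V=\gen{N_\al^H}$. Finally $[V_\be,\Om S]\le Z_\be$, so $[N_\al,\Om Q_\al]\le Z_\al$. This gives the last claim.
\end{proof}

In particular, every member of $\cA(S)$ contains $V$. So $J(S)\le Q_\al$ and $J(S)\nl X$, whence $J(S)\not\le Q_\be$.

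\begin{lemma}
$V\not\le Q_\be$.
\end{lemma}
\begin{proof}Suppose that $V\le Q_\be$. By Lemma \ref{excess}, $\hat V=\gen{V^{R_\be}}$ is abelian. It is non-central and normal in $G_\be$, and it lies in every member of $\cA(S)$ that is contained in $Q_\be$. By Lemma \ref{standard}(iii), choose $A\in\cA(S)$ quadratic on $\hat V$ with $A\not\le Q_\be$. Let $t\in A\setminus Q_\be$, and put $A_0=A\cap Q_\be$ and $C=C_{\hat V}(A)=\hat V\cap A$. Then $V\le C$ and $|\hat V:C|\ge p^2$.

If $V^g\not\le C$ with $g\in R_\be$, then $C_{A_0}(V^g)V^g$ has order at least $p|A_0|$ by Lemma \ref{excess}. So it belongs to $\cA(S)$ and contains $\hat V$. Therefore
\begin{equation}\label{dich}
V^g\le C,\quad\text{or}\quad\hat V=V^gC\ \text{ and }\ |\hat V:C|=|V^g:C_{V^g}(A_0)|=p\,|A_0:C_{A_0}(V^g)|.
\end{equation}

\emph{Step 1: $\hat V$ has no natural $R_\be\gen t$-quotient, and $p=2$.} The group $Q_\be$ normalizes each $R_\be$-homogeneous component of $\hat V/[\hat V,U_\be]$. So a natural quotient would give one of $\hat V/[\hat V,Q_\be]$, and then a quotient $W_1\oplus W_2$ as in Lemma \ref{wide}(ii). The group $V$ projects onto $C_{W_i}(t)$ for both $i$. An element $g\in R_\be$ which centralizes $W_2$ and moves $C_{W_1}(t)$ now violates \eqref{dich}. Lemma \ref{quoted}(ii) then gives $p=2$.

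\emph{Step 2.} Let $a\in A_0$ be such that $R_\be$ centralizes $E=[\hat V,a]$. Let $\chi\ne0$ be a linear form on $E$, and let $\hat V=ZC$. We claim that \emph{the forms $v\mapsto\chi([v,a^r])$, $r\in R_\be$, span a space of dimension at least $2$ on $Z$.}

Let $W$ be the quotient of $\hat V$ by the intersection of their kernels. This is an $R_\be\gen t$-module. It is non-central, since the form with $r=1$ vanishes on $V$ but not on $\hat V$. As in Lemma \ref{standard}(i), it has a non-central irreducible quotient. By Step 1 and \cite[2.41]{vB}, $t$ is not a transvection on that quotient. As $Z$ covers $W/C_W(t)$, the claim follows.

Now replace $A$ by a conjugate under $R_\be$ so that $\hat V=VC$. Then $A_0\le S$ and $e(A_0)=2$.

\emph{Step 3: case \textup{(a)} of Lemma \ref{excess} does not hold.} Otherwise $\hat V=Z_\mu C$. If $|A_0Q_\mu/Q_\mu|\ge4$, then $Z_\mu$ is natural by Lemma \ref{quoted}(i) and (iii). So $|A_0Q_\mu/Q_\mu|=2$ and $|\hat V:C|=4$. Then $\hat V$ has a unique non-central $K_\be S$-factor, so $R_\be$ centralizes $[\hat V,Q_\be]$.

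Let $a\in A_0\setminus Q_\mu$, so that $E=[\hat V,a]=[Z_\mu,a]$ has order $4$. Choose $\chi$ vanishing on $E\cap[Z_\mu,Q_\mu]$. By Step 2, $\gen{a^{R_\be}}\le\Om S$ induces on $Z_\mu/[Z_\mu,Q_\mu]$ an elementary abelian group of order at least $4$, with commutator of order at most $4$. By Lemma \ref{quoted}(i), $Z_\mu$ has a natural factor with $q=4$. As $|E|=4$, this is its only non-central factor, contrary to (a).

\emph{Step 4: case \textup{(b)} does not hold.} Otherwise take $a$ as in (b) and put $E=[V,a]=[\hat V,a]$. As $R_\be$ centralizes $V_\be$, we have $V_\be\le C$. So every $a^r$ centralizes $V_\be$, and $E\le V_\be$ by Lemma \ref{excess}. By Step 2, some $a'=a^r$ acts on $V$ non-trivially and differently from $a$. By Lemma \ref{excess}, $[V,a']=E$.

The group $V$ is generated by the $Z_\mu$ with $\mu\in\al^X$ and $d(\mu,\be)\le3$, and $a$ and $a'$ fix these vertices. So they act differently on some such $Z_\mu$, and by symmetry we may assume that $a\notin Q_\mu$. Then $E=[N_\mu,a]$ and $|E\cap Z_\mu|=2$. Let $\de$ be the neighbour of $\mu$ towards $\be$. If $a'\notin Q_\mu$, then both elements act on $Z_\mu$ as the transvection with axis $Z_\de$ and centre $E\cap Z_\mu$. So $a'\in Q_\mu$.

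Put $\Om=\Om S_{\mu,\de}$. By Lemma \ref{natural} applied to $N_\mu/Z_\mu$, we have $[N_\mu,\Om]\le V_\de E$ and $[V_\de E,\Om]\le Z_\mu$. Taking conjugates under the stabilizer $X_\de$, we get $[V,\Om,\Om]\le V_\de$. Choose $y\in G_\mu$ with $[E^y,a]\not\le Z_\mu$. Since $a'^y\in\Om$,
\[[E^y,a]=[V,a'^y,a]\le[V,\Om,\Om]\le V_\de.\]
Hence $E\le V_\de$. But then $[V,\Om]\le V_\de$ and $[V,\Om,\Om]\le Z_\de\le Z_\mu$, against the choice of $y$.
\end{proof}

\begin{proposition}
$\al$ is tame, $T\cong Q_8$ and $O=1$.
\end{proposition}
\begin{proof}
Let $t\in V\setminus Q_\be$. Then $t$ is quadratic on a non-central $K_\be S$-chief factor $W$ of $Q_\be$. Choose $g$ as in Lemma \ref{wide}(iii). Take $A^*\in\cA(S)$ and put $A=(A^*\cap Q_\be)^g$. Then $A\ge V^g\cap Q_\be\ge[Q_\be,t^g]$, so $|A:C_A(V)|\ge p^2$. Since $|C_A(V)V|\le p|A|$, we have $e(A)=p$.

In case (b) of Lemma \ref{excess}, $[V,V^g\cap Q_\be]\le V_\be$ is centralized by $R_\be$, although $[W,t^g,t]\ne1$. So (a) holds. Hence $\al$ is tame, $m_p(S/Q_\al)>1$, and $Z_\al$ has a unique non-central chief factor. Also $V=V_\be$, so we may take $t\in Z_\al$. By Lemma \ref{standard}(i), $[Z_\al,Q_\al]=[Z_\be,Q_\al]\le Z_\be$. In particular,
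\begin{equation}\label{tcent}
t\text{ centralizes }(Q_\al\cap Q_\be)/Z_\be.
\end{equation}

The group $S/Q_\al Q_\be$ is a quotient of $T/\Om T$, so it is cyclic or dihedral. If it is non-trivial, the irreducibility of $B$ on the Frattini quotient of $S/Q_\al$ forces $|S/Q_\al|=4$ and $Q_\be\le Q_\al$. This contradicts \eqref{tcent}. So $S=Q_\al Q_\be$.

Suppose that $[Q_\al,R_\al]\le Z_\al$. A Hall $p'$-subgroup $B_0$ of $B\cap R_\al$ then centralizes $T/\Om T$, and hence $T$. So $S_0=[S,B_0]\le Q_\be\cap R_\al$ and $Q_\be=S_0(Q_\al\cap Q_\be)$. Also $[S_0,Q_\al,Q_\al]\le Z_\be$. Since $t$ is a $p$-th power from $Q_\al$ modulo $Q_\be$, it centralizes $S_0$ modulo $\Phi(Q_\be)Z_\be$. Together with \eqref{tcent}, this is a contradiction. So $\hat Q=Q_\al/\Phi(Q_\al)Z_\al$ is non-central.

Let $F\le Q_\be$ be minimal among the non-central $K_\be B$-invariant subgroups. Then $F=\gen{[F,Z_\al]^{R_\be}}\le U_\be$, and $R_\be$ centralizes $[F,Q_\be]$. So $[F,Q_\be]\le Z_\al$. By \eqref{tcent}, $FQ_\al/Q_\al$ is elementary abelian of order at least $p^2$. It centralizes the image of $Q_\al\cap Q_\be$ in $\hat Q$, which has index $|T/\Phi(T)|$. By Lemma \ref{quoted}(i), $T$ is quaternion, $S=FQ_\al$ and $|S/Q_\al|=4$. Moreover $\hat Q$ has a unique non-central factor, which is natural.

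By \eqref{tcent}, $W$ is now the only non-central factor in $Q_\be$, and $|[W,t]|=4$. Thus $F=U_\be$, and by Lemma \ref{wide}(iv), $T\cong Q_8$ and $F/\Phi(F)$ is the natural $\SU_3(2)$-module. Also $\Phi(F)=[F,F]\le Z_\al$. In $\Gamma\mathrm U_3(2)$, the centralizer of $\Om T$ normalizes $T$. So $O$ centralizes $F$.

Put $N=[Z_\al,R_\al]$. The non-central factor of $Z_\al$ is not natural, so it is not dual to that of $\hat Q$. Hence $R_\al$ centralizes $Q_\al/C_{Q_\al}(N)$, and $[N,Q_\al]=1$. As $Z_\al=NZ_\be$, we get $C_{Z_\al}(F)=Z_\be$. Let $C=C_{Q_\be}(F)$. Then $[C,t]\le C\cap Z_\al=Z_\be$, so $CQ_\al\ne S$ by \eqref{tcent}. By irreducibility, $C\le Q_\al$.

Choose $\be'\in\Delta(\al)$ so that $F$ and $F'=U_{\be'}$ fix different lines of the natural factor of $\hat Q$. Then $P=F'\cap Q_\al$ covers $T$. Likewise $F\cap Q_\al$ covers $S_{\al,\be'}/Q_{\be'}$, so its fixed points on $F'/\Phi(F')$ are covered by $[F',Z_\al]$. Hence $[C,P]\le C\cap F'\le C\cap Z_\al=Z_\be$. Finally, $P$ centralizes $Z_\al=NZ_{\be'}$. Lemma \ref{end} gives $O=1$.
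\end{proof}

This completes the proof of Theorem A.

\section{$\Ree(3)$}\label{ReeSec}

We prove Theorem B. The only property of $\fs$ that we use is \eqref{sat}, and this passes to subamalgams over $B$. So take an amalgam with $|G_1|+|G_2|$ minimal which satisfies Hypothesis H and \eqref{sat}, and which has a vertex $\de$ of Ree type. Let $\ep$ be a neighbour of $\de$, with $S=S_{\de,\ep}$. Put $R=R_\de$, $H=H_\de$, $S_1=S\cap K_\de$ and $X=\gen{H,G_\ep}$.

\begin{lemma}
$X$ normalizes a non-trivial subgroup of $S$.
\end{lemma}
\begin{proof}
Otherwise $O_3(H)=S_1$, and $(H,G_\ep)$ satisfies Hypothesis H. By minimality and Theorem A, both groups are tame. By \cite[Theorem C]{vB}, either $|S|\le3^7$ or this amalgam is a weak BN-pair. Lemma \ref{reemod} gives $|S|\ge3^{10}$. As $|S/S_1|=3$, the amalgam has type ${}^3\mathrm D_4(3)$ or $\mathrm F_3$ by \cite{DS}. In both types an element of $B$ inverts $S/S_1$, a contradiction.
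\end{proof}

Let $Z\ne1$ be the intersection of $\Om Z(S)$ with the largest subgroup of $S$ that is normal in $X$.

Call a subgroup $P$ of $G_\de$ or $G_\ep$ \emph{admissible} if $P=B$, or if $B\le P$ and $P/O_3(P)$ has a strongly $3$-embedded subgroup. If $P$ is admissible and $N\nl P$, then $N_P(S\cap N)$ is admissible; this is immediate for each kind of group in Section \ref{Prelims}.

We consider groups $M=\gen{P_1,P_2}$, where $P_1\le G_\de$ and $P_2\le G_\ep$ are admissible and either $P_1\le H$ or $R\le P_1$. With $M$ we take a subgroup $V=\gen{Z_0^M}\le S$, where $Z_0\le Z$ is $B$-invariant. Then $V$ is elementary abelian and $O_3(\wt M)=1$. Replacing each $P_i$ by $N_{P_i}(C_S(V))$ changes neither $V$ nor $\wt M$. So we always assume that $C_S(V)\nl M$.

Let $\wt J$ be generated by the best offenders in $\wt M$. We use the following case of the General FF-module Theorem \cite[Theorems 1 and 2]{MS}. The group $\wt J$ is a direct product of subgroups $L_i$, permuted by $\wt M$, with $[V,L_i,L_j]=1$ for $i\ne j$. Each $L_i$ is $\SL_2(3)$ or a quasisimple group of classical type in characteristic $3$. Those of Lie rank at most $2$ are $\SL_2(q)$, $\SL_3(q)$, $\Sp_4(q)$, $\SU_4(q)$ and $\SU_5(q)$. For $\SL_2(q)$ and $\Sp_4(q)$, the module $V_i=[V,L_i]$ is the defining one.

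Put $\Sigma=\wt S\cap\wt J$. We call the minimal parabolic subgroups of $\wt J$ over $\Sigma$ its \emph{nodes}.

\begin{lemma}\label{nodes}
If $R\le P_1$, then $\wt R\not\le\wt J$. Each $M$-orbit of factors contains a unique $S$-invariant factor $L_1$, and one of the following holds.
\begin{enumerate}
\item $L_1\cong\SL_2(q)$ is normal in $\wt P_1$ or in $\wt P_2$, and that group $P_i$ is tame.
\item $\wt J=L_1\cong\Sp_4(3)$, and $\wt P_1\cap L_1$ and $\wt P_2\cap L_1$ are the stabilizers of a $1$-space and a $2$-space respectively.
\end{enumerate}
In particular, $V$ is the direct product of $C_V(\wt J)$ and the $V_i$.
\end{lemma}
\begin{proof}
The group $\wt P_i\cap\wt J$ contains $\Sigma$, so $O^{3'}(\wt P_i\cap\wt J)=O^{3'}(P)$ for a parabolic subgroup $P$ of $\wt J$. By admissibility, $P$ has rank at most one. This gives the first claim, since $P$ has no composition factor $\PSL_2(8)$.

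So each $P_i$ determines at most one node, and this node is $B$-invariant. The $N_{\wt M}(\Sigma)$-conjugates of these nodes generate a parabolic subgroup whose $3$-core is normal in $\wt M$. Hence they are all the nodes. By \eqref{sat} and the Frattini argument, $B$ is transitive on the $S$-fixed members of any orbit of nodes or of factors. So each orbit has exactly one $S$-fixed member.

If $L_1$ is $S$-invariant, then $S$ fixes all its nodes. Indeed, the only alternative is a triality, and this would leave an orbit with no $S$-fixed node. So $L_1$ has rank at most $2$. In rank one we get (i), where tameness follows from Lemma \ref{quoted}(i).

In rank two, each $P_i$ determines a node of $L_1$, and $\wt J=L_1$. The root group belonging to $P_1$ is isomorphic to $S/S_1$. So it has order $3$, and it is centralized by $\wt B$, which contains a Cartan subgroup of $L_1$. Among $\SL_3(3)$, $\Sp_4(3)$ and $\SU_4(3)$, this happens only for the long root of $\Sp_4(3)$.
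\end{proof}

Put $Z_i=C_{V_i}(\Sigma)$ and $V_i^-=[V_i,\Sigma]$. These are a $1$-space and a hyperplane of $V_i$ over its field. An element of $S$ which centralizes $V_i^-$ acts on $V_i$ trivially or as a transvection with centre $Z_i$.

\begin{lemma}\label{reecrit}
Suppose that $R$ centralizes $\Om Z(Q_\de)$, that $P_1\le H$, and that $[V,R]\ne1$. If $\wt J\ne1$, suppose also that $V=V_1\times\dots\times V_n$ with $M$ transitive on the factors, and that $R$ centralizes each $V_i^-$. Then either $\gen{V^{\gen{M,R}}}\le S$, or $\wt J\ne1$, $n>1$ and $\gen{V^R}$ is abelian.
\end{lemma}
\begin{proof}
Work in the coset tree of $M*_{P_1}RP_1$. Let $G_\al=M$, $Z_\al=V$, $Q_\al=C_S(V)$, $G_\be=RP_1$ and $Q_\be=Q_\de$. We may assume that there is a critical pair $(\al,\al')$. If $b$ is odd, then $Z_\al$ is quadratic on $Q_{\al'}$ or on $\gen{Z_{\al'-1}^{R_{\al'}}}$, against Lemma \ref{reemod}. So $b$ is even. One of $Z_\al$ and $Z_{\al'}$ is an offender on the other, so $\wt J\ne1$.

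Each $V_i^-$ lies in $Z_{\al+2}$, and so is centralized by $Z_{\al'}$; the symmetric statement also holds. Choose factors $V_1$ of $Z_\al$ and $V'$ of $Z_{\al'}$ which do not commute. Each induces the full transvection group on the other. So $[V_1,V']=Z_1$ is also the distinguished $1$-space of $V'$, and $V'$ centralizes $V_i$ for $i\ne1$.

Put $N=\gen{V_1^{R_\be}}$. Choose $y\in M$ inducing an element of $L_1$ with $Z_1^y\not\le V_1^-$, and put $\be'=\be^y$. Note that
\begin{equation}\label{trans}
[N^y,Q_\al\cap Q_{\be'}]\le Z_1^y.
\end{equation}

Suppose that $b=2$. As $R_\be$ centralizes each $Z_i$, $V'$ is an $R_\be$-conjugate of $V_1$. So $N$ has exponent $3$ and $[N,N]=Z_1$. Commutation makes $N/Z(N)$ a non-degenerate symplectic $\mathrm{GF}(q)$-space, on which $R_\be$ acts non-trivially. By Lemma \ref{reemod}, abelian subgroups of $N$ have index at least $q^4$.

On the other hand, $N_1=N\cap Q_\al\cap Q_{\be'}$ has index at most $9q$ in $N$. It contains $V_1$, so by \eqref{trans} it is normalized by $N^y$. But $N^y$ normalizes no non-trivial subgroup of $Z_1$. So $N_1$ is abelian, a contradiction.

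Thus $b\ge4$, and $\gen{V^R}$ is abelian. It remains to exclude $n=1$. By \eqref{trans}, $[N^y,Z_{\al'-2}]\le C_{Z_1^y}(Z_{\al'})=1$. So $N^y\le Q_{\al'-2}$, and $N^y$ acts on $N'=\gen{Z_{\al'}^{R_{\al'-1}}}=Z_{\al'}(N'\cap Q_\al)$. For $\tau\in Z_{\al'}\setminus Q_\al$ we have $[N^y,N^{y\tau}]\le Z_1^y\cap Z_1^{y\tau}=1$. Hence $N^y$ is quadratic on $N'$, and $N^y\le Q_{\al'-1}$. It follows that $[N^y,\tau]\le Z_1$, so $\tau$ normalizes $N^y$.

By Lemma \ref{standard}(ii), $U=U_{\be'}$ does not centralize $N^y$. So $U/C_U(N^y)$ is non-central, whereas $S_{\al,\be'}$ centralizes $U/(U\cap Q_\al)$. Hence some $u\in U\cap Q_\al$ has $1\ne[N^y,u]\le Z_1^y$. Then $u^\tau\in Q_\al$ has $1\ne[N^y,u^\tau]\le Z_1^{y\tau}\le V$. So $u^\tau$ is quadratic on $N^y$ and lies in $Q_{\be'}$. This contradicts \eqref{trans}.
\end{proof}

\begin{lemma}\label{Jin}
$J(S)\le Q_\de$.
\end{lemma}
\begin{proof}
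Suppose not. Then $R$ centralizes $\Om Z(Q_\de)$ by Lemma \ref{quoted}(i), but it does not centralize $\gen{Z^X}$. Choose $(M,V)$ with $P_1\le H$ and with $V$ minimal subject to $[V,R]\ne1$.

If $\gen{V^{\gen{M,R}}}\le S$, then a member of $\cA(S)$ not contained in $Q_\de$ is a best offender on this module. The image of $R$ then lies in the corresponding group $\wt J$, against Lemma \ref{nodes}.

Suppose that $\wt J\ne1$. By minimality, $V$ is the product of a single orbit of factors. Let $\Sigma^*$ be the preimage of $\Sigma$ in $S$. The group $M^*=\gen{N_{P_1}(\Sigma^*),N_{P_2}(\Sigma^*)}$ is transitive on the factors, so by minimality $R$ centralizes every $Z_i$. In the symplectic case, $R$ also centralizes the $2$-space $\gen{Z_1^{P_2}}$, and hence its $P_1$-closure $V_1^-$.

So Lemma \ref{reecrit} applies in every case. We conclude that $n>1$ and that $\hat V=\gen{V^R}$ is abelian. Let $L_1$ be the $S$-invariant factor. If $L_1\nl\wt P_2$, then $R$ centralizes $V_1$ by minimality, and so centralizes $V=\gen{V_1^{P_1}}$. Hence $L_1\nl\wt P_1$, $q=3$, and $S_1$ centralizes $V_1$.

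By Lemmas \ref{standard}(iii) and \ref{reemod}, some member of $\cA(S)$ lies in $Q_\de$ and acts non-trivially on $\hat V$. So $J(S)$ acts non-trivially on $V$. As $J(S)\le\Sigma^*$, it is normalized by $M^*$. So there are $A\in\cA(S)$ and $a\in A$ with $[V_1,a]=Z_1$, and then $a\notin K_\de$.

The group $A_0=A\cap Q_\de$ centralizes each $Z_i$, so it acts on each $V_i^r$, $r\in R$, by transvections. Intersecting successively with their centralizers gives $|\hat V:C_{\hat V}(A_0)|\ge|A_0:C_{A_0}(\hat V)|$. As $A$ is an offender on $\hat V$,
\[|C_{\hat V}(A_0):C_{\hat V}(A)|\le|A:A_0|\le9.\]
But $[\hat V,A_0,a]=1$, so $A_0$ centralizes $V_1[\hat V,a]$. The commutator of this group with $a$ is $Z_1[\hat V,a,a]$. Since $R$ centralizes $Z_1$, this has order at least $27$ by Lemma \ref{reemod}, a contradiction.
\end{proof}

Thus $J(S)\not\le Q_\ep$. By Lemma \ref{Jin} applied to $\ep$, the vertex $\ep$ is tame or wide. Put $X_0=\gen{H,H_\ep}$ and $X_1=\gen{G_\de,H_\ep}$. Both groups normalize $J(S)$, so $V^*=\gen{Z^{X_1}}\le\Om Z(J(S))$.

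\begin{lemma}
$[V^*,R]\ne1$.
\end{lemma}
\begin{proof}
Otherwise $V^*=\gen{Z^{X_0}}$ lies in $V=\gen{Z^X}$. As $V^*$ is not normal in $G$, $R_\ep$ acts non-trivially on $V$. Since $J(S)\not\le Q_\ep$, we have $\wt R_\ep\le\wt J$. So $G_\ep$ determines a node of some factor $L_1$. By Lemma \ref{nodes}, $\ep$ is tame and $V'=\gen{Z_1^{G_\ep}}\le\Om Z(Q_\ep)$ is a natural module. By Proposition \ref{both}, $R$ centralizes $\Om Z(Q_\de)$.

Suppose that $[V',R]\ne1$. By Lemma \ref{reecrit}, the closure of $V'$ under $\gen{RB,G_\ep}$ lies in $S$. Apply Lemma \ref{nodes} to this closure. Again $G_\ep$ determines a node, and $RB$ does not. So $V'$ is one of the factors, which $R$ permutes. As $R$ centralizes $Z_1$, it normalizes $V'$ and hence centralizes it, a contradiction.

So $R$ centralizes $\gen{V'^H}$. In case (i) of Lemma \ref{nodes}, this group is the product of an $X$-orbit of factors, and so is normal in $G$. In case (ii) it is $V_1^-$, and Lemma \ref{reecrit} applied to $(X,V_1)$ shows that $\gen{V_1^G}\le S$. Both conclusions are impossible.
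\end{proof}

\begin{proof}[Proof of Theorem B]
Consider the coset tree of $X_1$. An element of order $3$ which fixes one edge at a conjugate of $\ep$ fixes all of them. So if such an element of $S$ acts non-trivially on $V^*$, then it lies in $G_\mu\setminus Q_\mu$ for some $\mu\in\de^{X_1}$. By Lemma \ref{reemod}, it is not quadratic on $V^*$.

\emph{Case 1: $V^*\le Q_\ep$.} Then $\hat V=\gen{(V^*)^{G_\ep}}$ is abelian and non-central. Choose $A\in\cA(S)$ quadratic and non-trivial on $\hat V$. Then $A\cap Q_\ep=C_A(\hat V)$. By Lemma \ref{quoted}(i), $\ep$ is tame and $\hat V$ has a unique non-central factor. So $V^*\le Z(Q_\de)$, and $U_\ep$ is quadratic on $\hat V$ and hence centralizes it. By Lemma \ref{standard}(ii), $\Om Z(Q_\ep)$ is non-central. This contradicts Proposition \ref{both}.

So $V_0=V^*\cap Q_\ep<V^*$. The group $U_0=\gen{V_0^{G_\ep}}$ contains $U_\ep$, so $V^*$ does not centralize it.

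\emph{Case 2: $|V^*:V_0|>3$.} Then $\ep$ is tame and $V^*\le Z(Q_\de)$. So $V^*$ centralizes $U_0\cap Q_\de$, which has index at most $9$ in $U_0$. By Lemma \ref{quoted}(i), this index is $9$, and $U_0/(U_0\cap Q_\de)$ is a quotient of a natural module with $q=9$. It is therefore inverted by an element of $B$. But $U_0Q_\de/Q_\de=\Om(S/Q_\de)$ covers $S/S_1$, which $B$ centralizes. This is a contradiction.

\emph{Case 3: $|V^*:V_0|=3$.} Choose $g\in G_\ep$ such that $A=V_0^g$ acts non-trivially on $V^*$. As this action is not quadratic, $[V_0,A]\ne1$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that $A$ is an offender on $V_0$. Then
\begin{equation}\label{last}
|V^*:C_{V^*}(A)|\le3\,|A:C_A(V^*)|.
\end{equation}

Each $a\in A$ is quadratic on $V_0$, so $|[V^*,a,a]|\le3$. By Lemma \ref{reemod}, $a\in K_\mu$ for every $\mu\in\de^{X_1}$ that $a$ fixes. Hence, if $a$ fixes an edge in a translate of the tree of $X_0$, it fixes the whole translate.

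Put $V_\de=\gen{\gen{Z^{X_0}}^R}$. This is a non-central $G_\de$-module, since otherwise $V^*=\gen{Z^{X_0}}$ would be centralized by $R$. By the previous paragraph, $A\cap Q_\mu$ centralizes $V_\mu$ for every $\mu\in\de^{X_1}$.

Let $A'\le A$ act non-trivially on $V^*$. Then $A'$ fixes some $\mu\in\de^{X_1}$ with $|A':A'\cap Q_\mu|=3$, and $|V_\mu:C_{V_\mu}(A')|\ge27$ by Lemma \ref{reemod}. So passing from $A'$ to $A'\cap Q_\mu$ enlarges the centralizer in $V^*$ by a factor of at least $27$. By induction, $|V^*:C_{V^*}(A)|\ge|A:C_A(V^*)|^3$. This contradicts \eqref{last}.
\end{proof}

\end{document}
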